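\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\makeatletter
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
  {1.75ex \@plus.5ex \@minus.2ex}{-.4em}{\bfseries}}
\makeatother
\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{pro}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Sha}{\operatorname{Sha}}
\newcommand{\vd}{\operatorname{vd}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\fl}{\mathrm{fppf}}
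\def\ol{\overline}
\def\wh{\widehat}

\begin{document}
\title{\textbf{A linear lower bound for the visibility dimension\\ of curves of genus one}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
Every curve of genus one over a number field lies in an abelian variety over the same field. The least possible dimension of that abelian variety is the visibility dimension of the curve. We prove that it is unbounded among the torsors under any given elliptic curve. For every odd prime $p$ we find curves of period $p$ over $\QQ$ whose visibility dimension is at least $(p+1)/2$. For $p\equiv 3 \bmod 4$ they can be taken of index $p$ and soluble at every place but $p$, so the upper bound coming from restriction of scalars is optimal up to a factor $2$. The proof uses the action of tame inertia on finite flat models of the $p$-torsion. This answers Mazur's boundedness question for the Weil--Ch\^atelet group. It does not answer it for the Tate--Shafarevich group.
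\end{quote}

\section{Introduction}

\subsection{The smallest abelian variety containing a curve of genus one.}\label{sect:question}
Let $E$ be an elliptic curve over a number field $K$, and let $\sigma\in H^1(K,E)$ be the class of a torsor $C$. Following Cremona and Mazur \cite{CM}, we call $\sigma$ \emph{visible} in an abelian variety $A\supseteq E$ if it vanishes in $H^1(K,A)$, that is, if $C$ is a translate of $E$ inside $A$. The \emph{visibility dimension} $\vd(\sigma)$ is the least dimension of such an $A$.

Restriction of scalars shows that $\vd(\sigma)$ is at most the index of $C$. If $\sigma$ has order $n$, this gives $\vd(\sigma)\le n^2$ in general and $\vd(\sigma)\le n$ on the Tate--Shafarevich group $\Sha(E/K)$; see Agashe and Stein \cite{AS}. Mazur \cite{Ma} asked how the visibility dimension behaves as $n$ grows, and in particular whether it is bounded. He was concerned with $\Sha$. We treat the same question for the whole Weil--Ch\^atelet group $H^1(K,E)$.

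For small orders an abelian surface is enough: Klenke \cite{Kl} proved this for all classes of order $2$, and Mazur \cite{Ma} for elements of order $3$ of $\Sha$. In the other direction, Fisher \cite{Fi} found elements of $\Sha$ of orders $6$ and $7$ which are visible in no abelian surface. We know of no published example where $\vd(\sigma)$ is shown to exceed $3$.

\subsection{The answer for the Weil--Ch\^atelet group.}
We prove the following statements.
\begin{enumerate}
\item For every odd prime $p$ there are an elliptic curve $E$ over $\QQ$ and a class $\sigma\in H^1(\QQ,E)$ of order $p$ with $\vd(\sigma)\ge (p+1)/2$. Any curve $E$ with good supersingular reduction at $p$ will do (Theorem \ref{thm:linear}).
\item For every elliptic curve over every number field, and for every prime $p$, the visibility dimension is unbounded on the classes of $p$-power order (Theorem \ref{thm:unbounded}).
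\item For the curve $y^2=x^3-x$ over $\QQ$ there are classes $\sigma_n$ of every order $n$, locally trivial at all places not dividing $n$, such that $\vd(\sigma_n)\to\infty$. For every prime $p\equiv 3\bmod 4$ they satisfy
$$\frac{p+1}{2}\le \vd(\sigma_p)\le p$$
(Theorem \ref{thm:family}).
\end{enumerate}
The class $\sigma_p$ fails to lie in $\Sha$ at a single place, but our obstruction lives at that place. We obtain no lower bound for elements of $\Sha$.

\subsection{The problem in terms of monodromy.}
Let $K$ now be an unramified extension of $\QQ_p$. By local duality, a non-zero visible class gives a surjection $A\to E$ with connected kernel which is not surjective on $K$-points. This is a failure of exactness of N\'eron models.

The closest earlier result is Raynaud's theorem that N\'eron models are exact for semistable reduction and ramification index less than $p-1$ (\cite{Ra}, \cite[7.5/Thm.~4]{BLR}). One can apply it over the field where $A$ becomes semistable. In the tame case, the ramification index of that field is the \emph{least common multiple} of the orders of the eigenvalues of inertia on the Tate module of $A$. It can exceed any polynomial in $\dim A$. So this argument does give lower bounds tending to infinity, but they are smaller than every power of $p$.

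Theorem \ref{thm:local} bounds the order of a \emph{single} eigenvalue. Suppose that $E$ is supersingular and that a class of order $p$ is visible in $A$. Then either $A$ is wildly ramified, or one eigenvalue has order at least $p^2-1$. Both alternatives force $\dim A\ge (p+1)/2$.

\subsection{Finite models of the $p$-torsion over a tame extension.}
Over $K(p^{1/e})$, where $A$ is semistable, the $p$-torsion of the formal group of $E$ has two finite flat models: its own, and a quotient of the one coming from $A$. The Galois group $\mu_e$ acts on both. The distance between the two models is recorded by the characters of $\mu_e$ on the special fibre of $A$. When these characters have small order, the models are so close that the torsor of $p$th roots of any point of the formal group lifts from one to the other.

Comparing models through the action of $\mu_e$ on a special fibre is a known technique. It is used by Edixhoven \cite{Ed} for N\'eron models, by Chiodo \cite{Ch} for torsors of roots of order prime to $p$, and by Breuil, Conrad, Diamond and Taylor \cite{BCDT} for group schemes killed by $p$. We compute with Breuil--Kisin modules. The new step is the estimate of Lemma \ref{lem:lattice} and its use for lifting torsors.

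\subsection{Structure of the paper.}
Section \ref{sect:term} sets out notation and standard facts. Section \ref{sect:modules} recalls the classification of finite flat group schemes. Section \ref{sect:local} contains the main local theorem, and Section \ref{sect:powers} deals with high powers of a fixed prime. The statements over number fields are deduced in Section \ref{sect:global}. Section \ref{sect:lattice} proves the lemma on lattices and uses only semilinear algebra.

\section{Terminology}\label{sect:term}

\subsection{Context.}
A \emph{$p$-adic field} is a finite extension $K$ of $\QQ_p$. Its ring of integers is $\Ocal_K$, its residue field is $k$, and its inertia group is $I_K$. For an abelian variety $A$ over $K$, we write $A^\vee$ for the dual, $\wh A$ for the formal group of the N\'eron model, and $A_1(K)$ for the group of points of $\wh A$. All group schemes are commutative. The letter $\varphi$ denotes Euler's function.

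\subsection{Visibility.}\label{sect:vis}
The definitions of \S\ref{sect:question} make sense over any field of characteristic $0$. If $\sigma$ is visible in $A$, then so are its multiples, and it stays visible after extension of the base field. If $\sigma$ vanishes over a finite extension $K'/K$, then by Shapiro's lemma it is visible in the Weil restriction of $E_{K'}$. Hence
\begin{equation}\label{eq:upper}
\vd(\sigma)\le [K':K].
\end{equation}

\subsection{Local duality.}
For an abelian variety $A$ over a $p$-adic field, Tate's pairing identifies $H^1(K,A)$ with the group of continuous characters of $A^\vee(K)$, functorially in $A$ \cite[I, \S3]{Mi}. We regard classes in $H^1(K,E)$ as characters of $E(K)$.

\begin{lem}\label{lem:dual}
Suppose that $\sigma\in H^1(K,E)$ is visible in $A\supseteq E$. Then the dual homomorphism $\pi\colon A^\vee\to E$ is surjective with connected kernel, and $\sigma$ vanishes on $\pi A^\vee(K)$.
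\end{lem}
\begin{proof}
The sequence $0\to (A/E)^\vee\to A^\vee\to E\to 0$ is exact, and the image of $\sigma$ in $H^1(K,A)$ is the character $\sigma\circ\pi$.
\end{proof}

\subsection{Monodromy.}\label{sect:monodromy}
Fix a prime $\ell\ne p$. The \emph{monodromy eigenvalues} of $A$ are the eigenvalues of the elements of $I_K$ on $T_\ell A$. We say that $A$ is \emph{tame} if wild inertia acts trivially on $T_\ell A$. Both notions are invariant under isogeny.

We use the following results of \cite[Exp.~IX]{SGA7}. The monodromy eigenvalues are roots of unity, and the characteristic polynomial of each element of $I_K$ has integer coefficients. The variety $A$ is semistable if and only if $I_K$ acts unipotently. In particular, a tame abelian variety becomes semistable over every extension of ramification index $e$, for a suitable $e$ prime to $p$. If $\ell\ge 3$, then $A$ becomes semistable over $K(A[\ell])$.

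\subsection{Torsion of semistable abelian varieties.}
Let $A$ be semistable over a $p$-adic field $L$ with residue field $k$, and let $\Acal$ be the identity component of its N\'eron model. Then $\wh A[p^n]$ is a connected finite flat subgroup scheme of $\Acal$. There is a canonical exact sequence \cite[Exp.~IX]{SGA7}
\begin{equation}\label{eq:filtration}
0\to \Acal[p^n](\ol k)\to A[p^n](\ol L)\big/\wh A[p^n](\ol L)\to X/p^nX\to 0,
\end{equation}
where $X$ is the character group of the toric part of the reduction of $A^\vee$. The group $I_L$ acts trivially on the two outer terms.

Let $E$ be a semistable elliptic curve over $L$ and let $x\in E_1(L)$. The fibre over $x$ of $p^n\colon\wh E\to\wh E$ is a torsor under $\wh E[p^n]$. We denote its class by $\kappa_n(x)\in H^1_\fl(\Ocal_L,\wh E[p^n])$.

\begin{lem}\label{lem:kummer}
Let $\pi\colon A\to E$ be a homomorphism. If $\kappa_n(x)$ is the image of a class $c\in H^1_\fl(\Ocal_L,\wh A[p^n])$, then $x\in \pi A(L)+p^nE(L)$.
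\end{lem}
\begin{proof}
By Lang's theorem and Hensel's lemma, $H^1_\fl(\Ocal_L,\Acal)=0$. Hence $c$ vanishes in $H^1(L,A)$, and its image in $H^1(L,A[p^n])$ is the Kummer class of some $y\in A(L)$. The points $x$ and $\pi(y)$ then have the same Kummer class in $H^1(L,E[p^n])$.
\end{proof}

\section{Finite flat group schemes killed by $p$}\label{sect:modules}

\subsection{The classification.}
In this section $p$ is odd and $K$ is unramified over $\QQ_p$. For $e$ prime to $p$, put $\Ocal_e=\Ocal_K[\varpi]/(\varpi^e-p)$.

An additive map $f$ of $k[[u]]$-modules is \emph{semilinear} if $f(am)=a^pf(m)$. Let $\Mod_e$ be the category of finite free $k[[u]]$-modules $M$ with a semilinear map $F\colon M\to M$ such that the submodule generated by $F(M)$ contains $u^eM$.

\begin{thm}[Breuil, Kisin, Lau; \cite{Ki}, \cite{La1}, \cite{La2}]\label{thm:BK}
There is an anti-equivalence $G\mapsto M(G)$ from finite flat group schemes over $\Ocal_e$ killed by $p$ to $\Mod_e$. It is exact, as is its inverse, and it has the following properties.
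\begin{enumerate}
\item $M(\ZZ/p\ZZ)=k[[u]]$, with $F(a)=a^p$.
\item If $G\to H$ is surjective on generic fibres, then $M(H)\to M(G)$ is injective.
\item Up to a Frobenius twist, $M(G)/uM(G)$ is naturally the contravariant Dieudonn\'e module of the special fibre $G_k$, with its Frobenius.
\item The functor and the identification in {\rm (3)} commute with base change along $\Ocal_1\to\Ocal_e$, which corresponds to $u\mapsto u^e$. They also commute with the automorphisms $\varpi\mapsto\zeta\varpi$ of $\Ocal_e$, for $\zeta\in\mu_e(K)$, which correspond to $u\mapsto \zeta u$.\qed
\end{enumerate}
\end{thm}

Property (4) is the functoriality of the construction for morphisms of frames. Both substitutions lift to $\Ocal_K[[u]]$, where they commute with Frobenius and respect the Eisenstein polynomials. We write $v=u^e$ for the variable used over $\Ocal_1=\Ocal_K$.

\subsection{Torsors and semilinear forms.}\label{sect:forms}
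Let $G$ be as in the theorem and let $M=M(G)$. The group $H^1_\fl(\Ocal_e,G)$ classifies the extensions of $\ZZ/p\ZZ$ by $G$ which are killed by $p$. By the theorem, it also classifies the extensions of $M$ by $k[[u]]$ in $\Mod_e$. After choosing a linear splitting, such an extension is $k[[u]]\oplus M$ with
$$F(a,m)=(a^p+f(m),\,Fm)$$
for a semilinear form $f\colon M\to k[[u]]$. Conversely, any $f$ defines an object of $\Mod_e$, because $(1,0)$ lies in the image of $F$. We write $[f]\in H^1_\fl(\Ocal_e,G)$ for the resulting class.

The image of $[f]$ under a homomorphism $G\to H$ is the class of the composite of $f$ with $M(H)\to M(G)$. Base change corresponds to extending $f$ semilinearly.

\begin{lem}\label{lem:normal}
If $G$ is connected, then every class in $H^1_\fl(\Ocal_e,G)$ equals $[f]$ for some $f$ with values in $uk[[u]]$.
\end{lem}
\begin{proof}
Changing the splitting by a linear form $g$ replaces $f(m)$ with $f(m)+g(m)^p-g(Fm)$. Use bars for reduction modulo $u$. By Theorem \ref{thm:BK}(3), $F$ is nilpotent on $\ol M$. So the sum
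$$\ol g(m)=-\sum_{i\ge 0}\ol f(F^im)^{1/p^{i+1}}$$
is finite. It defines a $k$-linear form on $\ol M$ with $\ol g(m)^p=-\ol f(m)+\ol g(Fm)$. Any lift $g$ of $\ol g$ has the required effect.
\end{proof}

\section{Visible classes and monodromy eigenvalues}\label{sect:local}

\subsection{Lifting points of the formal group.}
Throughout this section $p$ is odd, $K$ is an unramified $p$-adic field, and $E$ is an elliptic curve over $K$ with good reduction. Let $h$ be the height of $\wh E$. Thus $h=1$ in the ordinary case and $h=2$ in the supersingular case.

\begin{thm}\label{thm:local}
Let $\pi\colon A\to E$ be a surjective homomorphism of abelian varieties over $K$ with connected kernel. Assume that $A$ is tame and that all its monodromy eigenvalues have order less than $p^h-1$. Then
$$E_1(K)\subseteq \pi A(K)+pE(K).$$
\end{thm}

\begin{proof}
Choose $e$ prime to $p$ such that $A$ is semistable over $L=K(\varpi)$, where $\varpi^e=p$.

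For an unramified extension $K'/K$, the norm $E_1(K')\to E_1(K)$ is surjective, since on each step of the usual filtration it is the trace of the residue fields. So the statement over $K'$ implies the statement over $K$, and we may assume that $K$ contains a primitive $e$th root of unity $\zeta$. Then $\Gamma=\Gal(L/K)$ is generated by $\gamma\colon\varpi\mapsto\zeta\varpi$.

Let $\Acal$ be the identity component of the N\'eron model of $A_L$, and let $G$ be the $p$-torsion of its formal group. Let $H_0=\wh E[p]$, a group scheme over $\Ocal_K$, and let $H$ be its base change to $\Ocal_L$. By the N\'eron mapping property, $\Gamma$ acts on $\Acal$ and on $G$, compatibly with its action on $\Ocal_L$. The homomorphism $G\to H$ induced by $\pi$ is equivariant.

\medskip\noindent\emph{Step 1: the action on the special fibre.}
Let $P\in\ZZ[T]$ be the product of the cyclotomic polynomials $\Phi_m$ with $m<p^h-1$ and $p\nmid m$. The roots of $P$ in $\ol\FF_p$ have order less than $p^h-1$.

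Since $L/K$ is totally ramified, $\Gamma$ acts on the semiabelian variety $\Acal_k$ by automorphisms over $k$. We claim that
\begin{equation}\label{eq:P}
P(g)=0 \quad\text{in }\operatorname{End}(\Acal_k)\quad\text{for all } g\in\Gamma.
\end{equation}
Indeed, $\operatorname{End}(\Acal_k)$ acts faithfully on $T_\ell\Acal_k=(T_\ell A)^{I_L}$. There $g$ has order dividing $e$, so it is semisimple, and its eigenvalues are roots of $P$ by hypothesis. The same holds for $A^\vee$, which is isogenous to $A$.

\medskip\noindent\emph{Step 2: the map $G\to H$ is surjective on generic fibres.}
As $K$ is unramified, $H(\ol K)$ is a line over $\FF_{p^h}$ on which $I_K$ acts through a surjection $I_K\to\FF_{p^h}^\times$ \cite[\S1]{Se}. Hence $H(\ol K)$ is an irreducible $I_K$-module, and some $\tau\in I_K$ acts on it with eigenvalues of order $p^h-1$.

Suppose that $G(\ol K)\to H(\ol K)$ is not surjective. Then it is zero. The map $A[p](\ol K)\to E[p](\ol K)$ is surjective because $\ker\pi$ is connected. So $H(\ol K)$ is a subquotient of the $I_K$-module $Q=A[p](\ol K)/G(\ol K)$.

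The sequence \eqref{eq:filtration} is canonical, so it is $I_K$-equivariant. On its outer terms $I_K$ acts through $\Gamma$, by way of the special fibres attached to $A$ and $A^\vee$. By \eqref{eq:P}, the eigenvalues of $\tau$ on $Q$ have order less than $p^h-1$. This is a contradiction.

\medskip\noindent\emph{Step 3: the modules.}
Put $N=M(G)$, $M_0=M(H_0)$, and
$$M=M(H)=k[[u]]\otimes_{k[[v]]}M_0,\qquad v=u^e.$$
By Step 2 and Theorem \ref{thm:BK}(2), we may regard $M$ as a submodule of $N$. By Theorem \ref{thm:BK}(4), $\gamma$ acts on $N$, compatibly with $u\mapsto\zeta u$, and it fixes $M_0$ pointwise. By Theorem \ref{thm:BK}(3) and \eqref{eq:P}, the eigenvalues of $\gamma$ on $N/uN$ have order less than $p^h-1$.

Theorem \ref{thm:BK}(3) also shows that $M_0$ has rank $h$, and that $F$ is nilpotent on $M_0/vM_0$ with cokernel of dimension $\dim\wh E=1$. The submodule generated by $F(M_0)$ contains $vM_0$, so it has colength one in $M_0$.

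These are the hypotheses of Lemma \ref{lem:lattice}, proved in Section \ref{sect:lattice}. It provides an integer $b$ such that the saturation $M'=N\cap M[1/u]$ satisfies
\begin{equation}\label{eq:close}
u^bM'\subseteq M\qquad\text{and}\qquad pb\le e.
\end{equation}

\medskip\noindent\emph{Step 4: lifting the torsor.}
Let $x\in E_1(K)$. By Lemma \ref{lem:normal}, applied over $\Ocal_K$, we have $\kappa_1(x)=[f]$ for a semilinear form $f\colon M_0\to vk[[v]]$. Extend $f$ semilinearly to $M[1/u]$. Then $f(M)\subseteq u^ek[[u]]$, and \eqref{eq:close} gives
$$f(M')\subseteq u^{e-pb}k[[u]]\subseteq k[[u]].$$
The quotient $N/M'$ is torsion free, so $M'$ is a direct summand of $N$. Therefore $f|_{M'}$ extends to a semilinear form $\tilde f\colon N\to k[[u]]$.

By \S\ref{sect:forms}, the class $[\tilde f]\in H^1_\fl(\Ocal_L,G)$ maps to $\kappa_1(x)\in H^1_\fl(\Ocal_L,H)$. Lemma \ref{lem:kummer} yields $x\in\pi A(L)+pE(L)$. Taking norms, we get $ex\in \pi A(K)+pE(K)$. Since $e$ is prime to $p$, the same holds for $x$.
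\end{proof}

\subsection{The bound on the dimension.}
We now assume that $p\nmid\#E(k)$. This is automatic when $E$ is supersingular.

\begin{cor}\label{cor:local}
Let $\sigma\in H^1(K,E)$ have order divisible by $p$, and suppose that it is visible in $A$. Then either $A$ is not tame, or it has a monodromy eigenvalue of order at least $p^h-1$. Consequently
\begin{align*}
\vd(\sigma)&\ge \frac{p+1}{2} &&\text{if $E$ is supersingular,}\\
\vd(\sigma)&\ge 1+\frac12\min_{m\ge p-1}\varphi(m) &&\text{if $E$ is ordinary.}
\end{align*}
\end{cor}
\begin{proof}
Replacing $\sigma$ with a multiple, we may assume that its order is $p$. By Lemma \ref{lem:dual}, it vanishes on $\pi A^\vee(K)+pE(K)$. If both alternatives fail, then Theorem \ref{thm:local} applies to $A^\vee$, and $\sigma$ vanishes on $E_1(K)+pE(K)$. This group is all of $E(K)$, since $p\nmid\#E(k)$. So $\sigma=0$, a contradiction.

If $A$ is not tame, some element of wild inertia acts on $T_\ell A$ with order $p$, and hence has an eigenvalue of order $p$. In either case, then, $A$ has a monodromy eigenvalue of order $m$, with $m=p$ or $m\ge p^h-1$.

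Now $A$ is isogenous to a product $E\times B$, and $I_K$ acts trivially on $T_\ell E$. So this eigenvalue occurs on $T_\ell B$, together with all its conjugates over $\QQ$ (\S\ref{sect:monodromy}). Hence
$$2(\dim A-1)\ge\varphi(m).$$
This proves the ordinary case. In the supersingular case we need $\varphi(m)\ge p-1$. This is clear for $m=p$. For $m\ge p^2-1\ge 8$ it follows from the elementary inequality $\varphi(m)\ge\sqrt m$, valid for $m>6$.
\end{proof}

\section{Classes of prime power order}\label{sect:powers}

\subsection{A bound on the order of a visible class.}
Corollary \ref{cor:local} does not distinguish order $p$ from order $p^n$. To do so we use the following theorem, in which $p$ is any prime.

\begin{thm}[Bondarko \cite{Bo}; Vasiu and Zink \cite{VZ}]\label{thm:VZ}
For every $p$-adic field $L$ there is an integer $s\ge0$ with the following property. If a homomorphism $G\to H$ of finite flat group schemes of $p$-power order over $\Ocal_L$ is an isomorphism on generic fibres, then multiplication by $p^s$ on $H$ factors through it.\qed
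\end{thm}

\begin{pro}\label{pro:powers}
Let $E$ be any elliptic curve over any $p$-adic field $K$, and let $d\ge1$. There is a positive integer which kills every $\sigma\in H^1(K,E)$ with $\vd(\sigma)\le d$.
\end{pro}
\begin{proof}
The field $K$ has only finitely many extensions of bounded degree. By \S\ref{sect:monodromy}, there is therefore one finite extension $L$ over which all abelian varieties over $K$ of dimension at most $d$ become semistable.

Let $\pi\colon A\to E$ be a surjection over $K$ with connected kernel and $\dim A\le d$. We shall find an integer $c$, independent of $A$ and $\pi$, such that
\begin{equation}\label{eq:c}
p^cE_1(L)\subseteq\pi A(L).
\end{equation}
Taking norms then shows that $p^c[L:K][E(L):E_1(L)]$ kills $E(K)/\pi A(K)$, and Lemma \ref{lem:dual} finishes the proof. From now on we work over $L$.

We first bound the image of $T_p\wh A$. Let $\Lambda\subseteq T_p\wh E$ be the sum of the submodules $(\tau-1)^2T_p\wh E$ for $\tau\in I_L$. It has finite index. Otherwise $I_L$ would act unipotently on a non-zero torsion free quotient of $T_p\wh E$, and there would be a non-zero $I_L$-invariant map $T_p\wh E\to\ZZ_p$. By Tate's full faithfulness theorem \cite{Ta}, applied over the completed maximal unramified extension of $L$, this would give a non-zero map from a connected $p$-divisible group to $\QQ_p/\ZZ_p$, which is impossible.

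Choose $a$ with $p^aT_p\wh E\subseteq\Lambda$. By \eqref{eq:filtration} we have $(\tau-1)^2T_pA\subseteq T_p\wh A$ for all $\tau\in I_L$, and $T_pA\to T_pE$ is surjective. Hence
$$p^aT_p\wh E\subseteq\Lambda\subseteq \pi(T_p\wh A).$$

Put $G=\wh A[p^n]$ and $H=\wh E[p^n]$. Let $Z\subseteq G$ and $H'\subseteq H$ be the schematic closures of the kernel and of the image of $G_L\to H_L$. Multiplication by $p^a$ maps $H$ into $H'$, and $G/Z\to H'$ is an isomorphism on generic fibres. By Theorem \ref{thm:VZ}, multiplication by $p^{a+s}$ on $H$ factors through $G/Z\to H$.

Moreover $H^2_\fl(\Ocal_L,Z)=0$ \cite[III, Lem.~1.1]{Mi}, so $H^1_\fl(\Ocal_L,G)\to H^1_\fl(\Ocal_L,G/Z)$ is surjective. Thus, for every $x\in E_1(L)$, the class $\kappa_n(p^{a+s}x)$ comes from $H^1_\fl(\Ocal_L,G)$. By Lemma \ref{lem:kummer},
$$p^{a+s}E_1(L)\subseteq \pi A(L)+p^nE(L)\qquad\text{for all }n.$$
The group $E(L)/\pi A(L)$ is finite, because $\pi$ is smooth and $E(L)$ is compact. The image of $p^{a+s}E_1(L)$ in it is a $p$-group whose elements are divisible by every power of $p$. So this image is trivial, and \eqref{eq:c} holds with $c=a+s$.
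\end{proof}

\section{The visibility dimension over number fields}\label{sect:global}

\subsection{The linear bound.}
In this section $K$ is a number field. For a place $w$ and a class $\sigma\in H^1(K,E)$, we write $\sigma_w$ for the image in $H^1(K_w,E)$. By \S\ref{sect:vis}, we have $\vd(\sigma)\ge\vd(\sigma_w)$.

\begin{thm}\label{thm:linear}
Let $E$ be an elliptic curve over $K$ with good supersingular reduction at a place $w$ which is unramified over an odd prime $p$. If the order of $\sigma_w$ is divisible by $p$, then
$$\vd(\sigma)\ge\frac{p+1}{2}.$$
There exist such classes $\sigma\in H^1(K,E)$ of order $p$. In particular, for every odd prime $p$ there is a curve of genus one and period $p$ over $\QQ$ which lies in no abelian variety over $\QQ$ of dimension less than $(p+1)/2$.
\end{thm}
\begin{proof}
The inequality is Corollary \ref{cor:local}. We turn to existence. Since $E(K_w)/pE(K_w)\ne0$, duality gives a class of order $p$ in $H^1(K_w,E)$. Lift it to $c\in H^1(K_w,E[p])$.

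Let $K'=K(E[p])$ and choose a place $w'$ of $K'$ above $w$. Inertia at $w$ acts on $E[p]$ through $\FF_{p^2}^\times$, and the decomposition group normalises this subgroup. So $[K'_{w'}:K_w]$ divides $2(p^2-1)$ and is prime to $p$. It follows that $c$ is the corestriction of some $c'\in H^1(K'_{w'},E[p])$.

Over $K'$ we have $E[p]\cong\mu_p^2$. By Kummer theory and weak approximation, some class in $H^1(K',E[p])$ equals $c'$ at $w'$ and vanishes at the other places above $w$. Its corestriction to $K$ restricts to $c$ at $w$. We take for $\sigma$ the image of this corestriction in $H^1(K,E)$.

For the last assertion, lift to $\ZZ$ an equation of a supersingular elliptic curve over $\FF_p$.
\end{proof}

\subsection{Unboundedness for every elliptic curve.}
Here we need no assumption on the reduction of $E$.

\begin{thm}\label{thm:unbounded}
Let $E$ be an elliptic curve over a number field $K$, and let $p$ be any prime. Then $\vd$ is unbounded on the $p$-primary part of $H^1(K,E)$.
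\end{thm}
\begin{proof}
Fix a place $w$ above $p$. By Proposition \ref{pro:powers}, it is enough to find $p$-primary classes $\sigma$ for which $\sigma_w$ has arbitrarily large order.

By Poitou--Tate duality \cite[\S9.2]{NSW}, the cokernel of
$$H^1(K,E[p^n])\to H^1(K_w,E[p^n])$$
is dual to a quotient of the group $S_n$ of classes in $H^1(K,E[p^n])$ which vanish at all places other than $w$. By Chebotarev's theorem, $S_n\subseteq H^1(K(E[p^n])/K,E[p^n])$.

The image of the Galois group in $\operatorname{Aut}(T_pE)$ contains a scalar $\lambda\ne1$, by \cite{Se} or by the theory of complex multiplication. A central element acts trivially on group cohomology, so $\lambda-1$ kills $S_n$. Hence the cokernel above is killed by a power $p^t$ which does not depend on $n$.

Since $E(K_w)$ has a quotient isomorphic to $\ZZ_p$, the group $H^1(K_w,E)$ contains a class of order $p^n$. Its multiple by $p^t$ comes from $H^1(K,E[p^n])$, and has order $p^{n-t}$ for $n\ge t$.
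\end{proof}

\subsection{A class of every order.}
Let $E$ be the curve $y^2=x^3-x$ over $\QQ$. We have $E(\QQ)\cong(\ZZ/2\ZZ)^2$, and $\Sha(E/\QQ)=0$ by Rubin \cite{Ru}. The Cassels--Tate sequence \cite[I, \S6]{Mi} therefore reads
$$0\to H^1(\QQ,E)\to\bigoplus_w H^1(\QQ_w,E)\to\operatorname{Hom}(E(\QQ),\QQ/\ZZ).$$
The group $E(\QQ_p)$ is the product of $\ZZ_p$ and a finite group. So the maximal divisible subgroup $D_p$ of $H^1(\QQ_p,E)$ is isomorphic to $\QQ_p/\ZZ_p$. It maps to zero in the last term of the sequence, which is finite. Thus $H^1(\QQ,E)$ contains $\bigoplus_pD_p\cong\QQ/\ZZ$.

\begin{defn}
For an integer $n\ge 1$, let $\sigma_n$ be an element of order $n$ of this subgroup. It is locally trivial over $\RR$ and at every prime not dividing $n$.
\end{defn}

\begin{thm}\label{thm:family}
The classes $\sigma_n$ have the following properties.
\begin{enumerate}
\item $\vd(\sigma_n)\le n$.
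\item $\vd(\sigma_n)\ge (p+1)/2$ for every prime $p\equiv3\bmod4$ dividing $n$.
\item $\vd(\sigma_n)\ge c\,p/\log\log p$ for every odd prime $p$ dividing $n$, with an absolute constant $c>0$.
\item $\vd(\sigma_n)\to\infty$ as $n\to\infty$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $C$ be the torsor defined by the $p$-primary component of $\sigma_n$, and let $q$ be its period. Then $C$ has a Galois invariant divisor class of degree $q$. The obstruction to representing this class by a rational divisor lies in $\Br(\QQ)$. It vanishes at every place where $C$ has a point, hence away from $p$. By reciprocity it is zero.

By Riemann--Roch, $C$ has an effective rational divisor of degree $q$, and so a point over a field of degree at most $q$. The compositum of these fields, for $p\mid n$, kills $\sigma_n$. Now (1) follows from \eqref{eq:upper}.

The curve $E$ has good reduction at every odd prime $p$, and the reduction is supersingular for $p\equiv3\bmod4$. The integer $\#E(\FF_p)$ is divisible by $4$ and is at most $2p+1$, so it is prime to $p$. Corollary \ref{cor:local} gives (2). Together with the classical estimate $\varphi(m)\gg m/\log\log m$, it also gives (3).

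Finally, fix $d$ and suppose that $\vd(\sigma_n)\le d$. By (3), the prime factors of $n$ are bounded in terms of $d$. For each such prime $p$, the order of $\sigma_n$ in $H^1(\QQ_p,E)$ is the $p$-part of $n$, and Proposition \ref{pro:powers} bounds it. Only finitely many $n$ remain, which proves (4).
\end{proof}

\subsection{Some examples.}
The table lists the lower bound for $\vd(\sigma_p)$ given by Corollary \ref{cor:local}. The upper bound is $p$ in each case.

\begin{center}
\begin{tabular}{|c|ccccccc|}
\hline
$p$ & 5 & 7 & 11 & 13 & 17 & 19 & 23\\
\hline
height $h$ & 1 & 2 & 2 & 1 & 1 & 2 & 2\\
lower bound & 2 & 4 & 6 & 3 & 4 & 10 & 12\\
\hline
\end{tabular}
\end{center}

\begin{exa}[a curve in no abelian threefold]
The class $\sigma_7$ is represented by a curve of genus one and index $7$ over $\QQ$. It has points over $\RR$ and over $\QQ_\ell$ for all $\ell\ne7$, and it lies in no abelian threefold over $\QQ$.
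\end{exa}

\begin{exa}[modular Jacobians]
The first assertion of Corollary \ref{cor:local} also excludes abelian varieties of large dimension. Let $p\equiv3\bmod4$, and let $A\supseteq E$ be isogenous over $\QQ$ to a product of factors of Jacobians $J_0(N)$ with $p^3\nmid N$. We claim that $\sigma_p$ is not visible in $A$.

The representation $T_\ell A\otimes\ol\QQ_\ell$ is a sum of two-dimensional representations with determinant unramified at $p$. By Carayol \cite{Ca}, their conductor exponents at $p$ are at most $2$. If inertia fixes a non-zero vector of such a summand, it acts unipotently on it. If not, the tame part of the exponent is already $2$, so wild inertia acts trivially. The eigenvalues $\{\lambda,\lambda^{-1}\}$ of an element of inertia are then permuted by $\lambda\mapsto\lambda^p$, so their order divides $p-1$ or $p+1$. Hence $A$ is tame, and its monodromy eigenvalues have order at most $p+1<p^2-1$.
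\end{exa}

\section{The proof of the lemma on lattices}\label{sect:lattice}

\subsection{The distance between a lattice and its saturation.}
It remains to prove the estimate \eqref{eq:close}. Let $k$ be a perfect field of characteristic $p$ containing a primitive $e$th root of unity $\zeta$, and put $v=u^e$.

\begin{lem}\label{lem:lattice}
Let $N$ be a finite free $k[[u]]$-module with a semilinear map $F$. Let $\gamma$ be an automorphism of $N$ of order dividing $e$, compatible with the $k$-automorphism $u\mapsto\zeta u$ of $k[[u]]$. Let $M_0\subseteq N$ be an $F$-stable free $k[[v]]$-submodule of rank $h\in\{1,2\}$, fixed pointwise by $\gamma$, such that $M=k[[u]]\otimes_{k[[v]]}M_0$ injects into $N$. Assume that
\begin{enumerate}
\item $F$ is nilpotent on $M_0/vM_0$, and $F(M_0)$ generates a submodule of colength one in $M_0$;
\item the eigenvalues of $\gamma$ on $N/uN$ have order less than $p^h-1$.
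\end{enumerate}
Then $M'=N\cap M[1/u]$ satisfies $u^bM'\subseteq M$ for some integer $b$ with $0\le b\le e/p$.
\end{lem}

\begin{proof}
For $0\ne m\in M_0$, let $a$ be the largest integer with $m\in u^aN$, and put $\delta(m)=a/e$. Then
\begin{equation}\label{eq:rules}
\delta(vm)=\delta(m)+1\qquad\text{and}\qquad\delta(Fm)\ge p\,\delta(m).
\end{equation}
The class of $u^{-a}m$ in $N/uN$ is an eigenvector of $\gamma$ with eigenvalue $\zeta^{-a}$. The order of this eigenvalue is the denominator of the fraction $a/e$. By (2),
\begin{equation}\label{eq:gap}
\delta(m)=0\qquad\text{or}\qquad\delta(m)>\frac1{p^h-1}.
\end{equation}

Call $m\in M_0$ \emph{primitive} if $m\notin vM_0$. Since $M'/M$ has finite length, $\delta$ is bounded on primitive elements. Let $b/e$ be its maximum there.

The module $M'$ is stable under $\gamma$, so it is the sum of its eigenspaces. Every eigenvector of $\gamma$ in $M[1/u]$ has the form $u^jm$ with $m$ primitive and $j\in\ZZ$. If it lies in $N$, then $j\ge-b$. Hence $u^bM'\subseteq M$, and it remains to show that $b/e\le1/p$.

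Suppose that $\delta_0=b/e>1/p$, and choose a primitive $m$ with $\delta(m)=\delta_0$. Since $\delta(Fm)\ge p\delta_0>\delta_0$, the element $Fm$ is not primitive. By (1), the matrix of $F$ in any basis of $M_0$ has determinant of $v$-adic valuation one. Taking a basis which contains $m$, we see that $Fm\notin v^2M_0$. So $m'=v^{-1}Fm$ is primitive. By \eqref{eq:rules}, the number $\delta_1=\delta(m')$ satisfies
\begin{equation}\label{eq:d1}
\delta_1\ge p\delta_0-1>0.
\end{equation}

If $h=1$, then $m'$ is a unit multiple of $m$, and $\delta_1=\delta_0$. Now \eqref{eq:d1} gives $0<\delta_1\le1/(p-1)$, which contradicts \eqref{eq:gap}.

Let $h=2$. By (1), the map induced by $F$ on $M_0/vM_0$ is nilpotent of rank one. Its kernel and its image are therefore the same line, which is spanned by the class of $m$. Complete $m$ to a basis $m,m_1$ of $M_0$. Then the class of $Fm_1$ also spans this line.

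Since $\det(Fm,Fm_1)=v\det(m',Fm_1)$ has valuation one, the elements $m'$ and $Fm_1$ form a basis of $M_0$. So the class of $m'$ lies outside the kernel, and $Fm'$ is primitive. By \eqref{eq:rules}, the maximality of $\delta_0$, and \eqref{eq:d1},
$$p\delta_1\le\delta(Fm')\le\delta_0\le\frac{1+\delta_1}{p}.$$
Thus $0<\delta_1\le1/(p^2-1)$, which again contradicts \eqref{eq:gap}.
\end{proof}

\end{document}
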